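\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Fractional powers of indeterminate Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the Jacobi operator of an indeterminate Hamburger moment problem, with self-adjoint extensions $T_t$ and N-extremal solutions $\mu_t$. Berg and Szwarc decided when a combination of two of the sequences $(p_n(z))$, $(q_n(z))$ lies in $D(T)$. We decide, for every finite combination and every $\alpha>0$, when it lies in the domain of $|T|^\alpha$ or of $|T_t|^\alpha$. Nothing is assumed about the Jacobi matrix beyond indeterminacy. For $T_t$ the answer is governed by the set $E_\alpha$ of those $t$ for which $(1+x^2)^{-\alpha}d\mu_t(x)$ is determinate, and we find all sets that occur as $E_\alpha$. For $\alpha<1/2$ they are exactly the $G_\delta$ sets covered infinitely often by a sequence of arcs of radii $\exp(-L^n)$, where $L=(1-\alpha)/\alpha$. We also answer the questions on these measures raised by Berg and Szwarc in 2026.
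\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R$ with infinite support and finite moments $s_n=\int x^n\,d\mu(x)$. Its orthonormal polynomials satisfy
$$
xp_n(x)=a_np_{n+1}(x)+b_np_n(x)+a_{n-1}p_{n-1}(x),\quad n\ge0,
$$
with $p_0=1$, $a_{-1}=0$, $a_n>0$ and $b_n\in\R$. The polynomials $q_n$ of the second kind satisfy the same relation for $n\ge1$, with $q_0=0$ and $q_1=1/a_0$. Let $J$ be the tridiagonal matrix of the recurrence, $(e_n)_{n\ge0}$ the standard basis of $\ell^2$, and $\mathcal F$ its linear span. The Jacobi operator $(T,D(T))$ is the closure of $(J,\mathcal F)$. Its adjoint $T^*$ acts as $J$ on $\{c\in\ell^2\mid Jc\in\ell^2\}$. Throughout the paper the moment problem is indeterminate, so $T$ has deficiency indices $(1,1)$. The notation is that of \cite{BS1}, and the classical theory can be found in \cite{Ak} and \cite{Sch}.

For a closed densely defined operator $S$ put $|S|=(S^*S)^{1/2}$. As $\alpha$ grows from $0$ to $1$, the spaces $D(|S|^\alpha)$ shrink from $\ell^2$ to $D(S)$. Our aim is to extend the main theorem of Berg and Szwarc \cite{BS1} from the space $D(T)$ to this whole scale, for $T$ and for its self-adjoint extensions.

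Section 2 treats $T$ itself and Section 3 the self-adjoint extensions. In Section 4 we classify the sets of exceptional extensions. Section 5 contains examples, which show that the results are sharp and answer the questions of \cite{BS3}. Three auxiliary results are placed in the Appendix.

We recall that $\fp_z=(p_n(z))$ and $\fq_z=(q_n(z))$ belong to $D(T^*)$ for all $z\in\C$, with
$$
T^*\fp_z=z\fp_z,\qquad T^*\fq_z=e_0+z\fq_z.
$$
The Nevanlinna functions of two variables are
\begin{align*}
A(u,v)&=(u-v)\sum_k q_k(u)q_k(v), & B(u,v)&=-1+(u-v)\sum_k p_k(u)q_k(v),\\
C(u,v)&=1+(u-v)\sum_k q_k(u)p_k(v), & D(u,v)&=(u-v)\sum_k p_k(u)p_k(v),
\end{align*}
and $A(u)=A(u,0)$, etc. For $\xi=(\xi_1,\xi_2)\in\C^2$ and $t\in\R^*=\R\cup\{\infty\}$ we write
$$
\fr(\xi)=\xi_1\fp_0+\xi_2\fq_0,\qquad
\theta_t=\frac{(t,1)}{\sqrt{1+t^2}},\quad \theta_\infty=(1,0).
$$
The self-adjoint extensions of $T$ are the restrictions $T_t$ of $T^*$ to the spaces $D(T)\oplus\C\,\fr(\theta_t)$, see \cite[Theorem 6.23]{Sch}. The spectral measure of $T_t$ for the vector $e_0$ is the N-extremal solution $\mu_t$.

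Our starting point is the following result.

\begin{thm}[Berg and Szwarc {\cite[Theorem 1.2]{BS1}}]\label{thm:BS}
None of the vectors $\fp_z,\fq_z$ lies in $D(T)$. For $u,v,\beta\in\C$,
\begin{align*}
\fp_u+\beta\fp_v\in D(T)&\iff D(u,v)=0 \text{ and } \beta=B(u,v),\\
\fq_u+\beta\fq_v\in D(T)&\iff A(u,v)=0 \text{ and } \beta=-C(u,v),\\
\fp_u+\beta\fq_v\in D(T)&\iff B(u,v)=0 \text{ and } \beta=-D(u,v).
\end{align*}
\end{thm}

In the sequel \cite{BS2} the same authors show that certain countable families of these vectors span dense subspaces of $\ell^2$. The domains $D(T_t)$ are described by boundary conditions at infinity in \cite{Y}. These results all concern the exponent $\alpha=1$.

For the other exponents a single sequence of weights is needed, namely
\begin{equation}\label{eq:Delta}
\Delta_n=\sum_{n\le j<k}\big(p_j(0)q_k(0)-p_k(0)q_j(0)\big)^2,\quad n\ge0.
\end{equation}
It is positive and decreases strictly to $0$. Our first result says that the domains of $|T|^\alpha$ and $|T^*|^\alpha$ differ only by a decay condition.

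\begin{thm}\label{thm:dom}
For $0<\alpha<1$ we have
$$
D(|T|^\alpha)=\Big\{c\in D(|T^*|^\alpha)\ \Big|\ \sum_{n=0}^\infty |c_n|^2\Delta_n^{-\alpha}<\infty\Big\}.
$$
Moreover, $D(T)=\{c\in D(T^*)\mid \sum_{k\ge n}|c_k|^2=O(\Delta_n)\}$.
\end{thm}

Consider now an arbitrary finite combination
\begin{equation}\label{eq:comb}
c=\sum_{j=1}^N(\beta_j\fp_{u_j}+\gamma_j\fq_{u_j}),\quad u_j,\beta_j,\gamma_j\in\C,
\end{equation}
and associate with it
\begin{gather}
\xi_1=-\sum_j\big(\beta_jB(u_j)+\gamma_jA(u_j)\big),\quad
\xi_2=\sum_j\big(\beta_jD(u_j)+\gamma_jC(u_j)\big),\label{eq:xi}\\
\Psi(z)=\sum_j\big(\beta_jD(u_j,z)+\gamma_jC(u_j,z)\big).\nonumber
\end{gather}

\begin{thm}\label{thm:main}
For $0<\alpha\le1$ and $c$ as in \eqref{eq:comb} the following are equivalent:
\begin{enumerate}
\item[(i)] $c\in D(|T|^\alpha)$.
\item[(ii)] $\displaystyle\sum_{n=0}^\infty|\xi_1p_n(0)+\xi_2q_n(0)|^2\Delta_n^{-\alpha}<\infty$.
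\item[(iii)] $\displaystyle\int_{|y|\ge1}\frac{|\Psi(iy)|^2}{\|\fp_{iy}\|^2}\,|y|^{2\alpha-3}\,dy<\infty$.
\end{enumerate}
For $\alpha=1$ they hold if and only if $\xi_1=\xi_2=0$.
\end{thm}

Theorem~\ref{thm:BS} is the case of two terms and $\alpha=1$. For $\alpha=1$ the passage to $N$ terms is routine, cf. \cite[Proposition 2.1]{BS1}, and the new content lies in the range $\alpha<1$. Exponents $\alpha>1$ are covered in Remark~\ref{rem:high}. The next theorem shows how far Theorem~\ref{thm:BS} survives.

\begin{thm}\label{thm:tri}
For $0<\alpha<1$ the space $D(|T|^\alpha)\cap D(T^*)$ is equal to
$$
\text{(a) } D(T),\qquad \text{(b) } D(T_t) \text{ for some } t\in\R^*,\qquad\text{or}\qquad \text{(c) } D(T^*).
$$
Cases (a) and (b) occur for every $\alpha$, each for suitable moment problems. Case (c) occurs for some moment problem if and only if $\alpha<1/2$.
\end{thm}

In case (a), Theorem~\ref{thm:BS} remains true with $D(|T|^\alpha)$ in place of $D(T)$. Also, $\fp_z\in D(T_t)$ only for $z\in\supp(\mu_t)$ by \cite[Theorem 3.4]{BS1}. Hence in every moment problem $\fp_z\notin D(|T|^{1/2})$ for all $z$ outside the support of one N-extremal measure, and the exponent $1/2$ cannot be lowered.

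We turn to the self-adjoint extensions. Since $D(T_t)$ has codimension one in $D(T^*)$, the space $D(|T_t|^\alpha)\cap D(T^*)$ is either $D(T_t)$ or $D(T^*)$ when $0<\alpha<1$. We define the \emph{exceptional set}
$$
E_\alpha=\{t\in\R^*\mid D(|T_t|^\alpha)\cap D(T^*)=D(T_t)\}.
$$
If $t\notin E_\alpha$, every combination \eqref{eq:comb} lies in $D(|T_t|^\alpha)$. If $t\in E_\alpha$, it does so exactly when $\xi\in\C\theta_t$.

\begin{thm}\label{thm:sa}
Let $0<\alpha<1$, $t\in\R^*$ and $\omega_n=\sum_{k\ge n}\fr(\theta_t)_k^2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $t\in E_\alpha$.
\item[(ii)] The measure $(1+x^2)^{-\alpha}d\mu_t(x)$ is determinate.
\item[(iii)] $\displaystyle\sum_{n=0}^\infty\Big(\frac{\Delta_n}{\omega_n}-\frac{\Delta_{n+1}}{\omega_{n+1}}\Big)\Big(\frac{\omega_n}{\omega_{n+1}\Delta_n}\Big)^{\alpha}=\infty$.
\end{enumerate}
\end{thm}

Condition (ii) is the subject of \cite{BS3}. It is shown there, by contradiction, that for each $\alpha$ it holds for some N-extremal measures and fails for others. It is also shown that in a Stieltjes problem with $\alpha=1/2$ it holds only for the Friedrichs solution.

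To describe the possible sets $E_\alpha$ we give $\R^*$ the chordal metric
$$
\delta(t,t')=|\det(\theta_t,\theta_{t'})|.
$$
An \emph{arc} means a closed ball in this metric.

\begin{defn}
Let $L>1$. A set $E\subset\R^*$ is \emph{$L$-thin} if there is a sequence $(t_n)_{n\ge1}$ in $\R^*$ such that each $t\in E$ satisfies $\delta(t,t_n)\le\exp(-L^n)$ for infinitely many $n$.
\end{defn}

A shift of the index shows that the radii $\exp(-\kappa L^n)$, with any fixed $\kappa>0$, define the same class.

\begin{thm}\label{thm:class}
Let $0<\alpha<1$. A set $E\subset\R^*$ is the exceptional set $E_\alpha$ of some indeterminate moment problem if and only if
\begin{enumerate}
\item[(i)] for $0<\alpha<1/2$: $E$ is an $L$-thin $G_\delta$ set, where $L=(1-\alpha)/\alpha$;
\item[(ii)] for $1/2\le\alpha<1$: $E$ is a single point or $E=\R^*$.
\end{enumerate}
\end{thm}

Different values of $L$ give different classes in (i), see Proposition~\ref{prop:thin}. Thin sets have Hausdorff dimension zero. On the other hand, a dense sequence $(t_n)$ and open balls produce a thin dense $G_\delta$ set. So for $\alpha<1/2$ condition (ii) of Theorem~\ref{thm:sa} always fails outside a set of dimension zero, and yet it may hold for a residual set of $t$. Theorem~\ref{thm:class} concerns one exponent at a time, and we do not classify the families $(E_\alpha)_{0<\alpha<1}$.

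For an N-extremal measure $\mu$, Berg and Szwarc \cite{BS3} let $a(\mu)$ be the supremum of those $\alpha\in[0,1]$ for which $(1+x^2)^{-\alpha}d\mu(x)$ is indeterminate. They pose the problem whether this supremum is attained for some $\mu$, and whether it fails to be attained for others.

\begin{cor}\label{cor:open}
In every indeterminate moment problem $a(\mu_t)\ge1/2$ for all $t$ outside a set of Hausdorff dimension zero. For each $\kappa\in(0,1)$ there are N-extremal measures with $a(\mu)=\kappa$ for which the supremum is attained, and others for which it is not.
\end{cor}

Several ideas below come from elsewhere. Theorem~\ref{thm:dom} is modelled on the description of $H^{1/2}_{00}$ by Lions and Magenes \cite{LM}, and we use the $K$-functional of interpolation theory. Truncated norms with a continuous parameter were used by Jitomirskaya and Last \cite{JL}. Taking the determinant of a Gram matrix as that parameter follows the estimates of Weyl coefficients of canonical systems by Reiffenstein \cite{Re}, which continue those in \cite{LPW}. The estimate \eqref{eq:Q} and the criterion \eqref{eq:I} should be seen as variants of such results, although our proofs do not use them. We claim no novelty for the dichotomy in Theorem~\ref{thm:class}~(ii). For $\alpha=1/2$ it is the known uniqueness of the generalized Friedrichs extension, see \cite{HLS} and \cite{HKS}, and we include a short proof for all $\alpha\ge1/2$. The first step of the construction in Section 4 is analogous to the theorem of Deny and Choquet that a polar $G_\delta$ set is the infinity set of a potential \cite{Ch}.

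\section{Preliminaries and proof of Theorems \ref{thm:dom} and \ref{thm:main}}

For $c,d\in D(T^*)$ let $[c,d]=\langle T^*c,d\rangle-\langle c,T^*d\rangle$. This form vanishes if $c$ or $d$ lies in $D(T)$, and
$$
[\fq_0,\fp_0]=1,\qquad [\fp_0,\fp_0]=[\fq_0,\fq_0]=0.
$$
As $D(T)$ has codimension two in $D(T^*)$, each $c\in D(T^*)$ determines a unique vector $\Gamma c\in\C^2$ with $c-\fr(\Gamma c)\in D(T)$, namely $\Gamma c=(-[c,\fq_0],[c,\fp_0])$. In particular
$$
\Gamma\fp_u=(-B(u),D(u)),\qquad \Gamma\fq_u=(-A(u),C(u)).
$$
For the combination \eqref{eq:comb} we therefore have $\xi=\Gamma c$. Directly from the definitions we also have $\Psi(z)=[c,\fp_{\overline z}]$.

Put $v_n=(p_n(0),q_n(0))\in\R^2$, so that $\det(v_n,v_{n+1})=1/a_n$ and $\fr(\xi)_n=v_n\cdot\xi$, the dot denoting the bilinear product. We need the operator $\Xi=\Xi_0$ of \cite[Theorem 4.3]{BS1}, given by
$$
(\Xi f)_n=\sum_{k>n}\det(v_n,v_k)f_k .
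$$
By that theorem $\Xi$ maps $\ell^2$ onto $D(T)$, $\Xi e_0=0$, $\Xi Tg=g$ for $g\in D(T)$, and
\begin{equation}\label{eq:TXi}
T\Xi f=f-\langle f,\fp_0\rangle e_0,\quad f\in\ell^2.
\end{equation}
Since $T^*\fr(\xi)=\xi_2e_0$, it follows that
\begin{equation}\label{eq:rep}
h=\fr(\Gamma h)+\Xi T^*h,\quad h\in D(T^*).
\end{equation}

Let $\Omega_n=\sum_{k\ge n}v_kv_k^{\top}$. By the Cauchy--Binet formula $\det\Omega_n=\Delta_n$, and
\begin{equation}\label{eq:affine}
\det(\Omega_{n+1}+wv_nv_n^\top)=\Delta_{n+1}+w(\Delta_n-\Delta_{n+1}),\quad 0\le w\le1.
\end{equation}
Set $\eps_0=\sqrt{\Delta_0}$. For $0<\eps\le\eps_0$ let $m$ be the index with $\Delta_{m+1}<\eps^2\le\Delta_m$, and define weights by
$$
w_n=0\ \ (n<m),\qquad w_m=\frac{\eps^2-\Delta_{m+1}}{\Delta_m-\Delta_{m+1}},\qquad w_n=1\ \ (n>m).
$$
We put
$$
\|c\|_\eps^2=\sum_n w_n|c_n|^2,\qquad \Omega(\eps)=\sum_n w_nv_nv_n^\top .
$$
Both are continuous and increasing in $\eps$ and tend to $0$ with $\eps$. By \eqref{eq:affine},
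$$
\det\Omega(\eps)=\eps^2,\qquad \|\fr(\xi)\|_\eps^2=\langle\Omega(\eps)\xi,\xi\rangle .
$$
The least eigenvalue of $\Omega(\eps)$ is at least $\eps^2/\tr\Omega(\eps)$, so
\begin{equation}\label{eq:low}
\|\fr(\xi)\|_\eps^2\ge\frac{\eps^2|\xi|^2}{\tr\Omega(\eps)} .
\end{equation}

The next lemma is the basis of the paper. It says that $\|\fr(\xi)\|_\eps$ is, up to absolute constants, the smallest size of a vector with boundary value $\xi$.

\begin{lem}\label{lem:key}
Let $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] For $h\in D(T^*)$ we have $\|h-\fr(\Gamma h)\|_\eps\le\eps\|T^*h\|$.
\item[(ii)] For $\xi\in\C^2$ there is $h\in D(T^*)$ with
$$
\Gamma h=\xi,\qquad \|h\|\le2\|\fr(\xi)\|_\eps,\qquad \eps\|T^*h\|\le\|\fr(\xi)\|_\eps .
$$
\end{enumerate}
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $|(\Xi f)_n|^2\le(\Delta_n-\Delta_{n+1})\|f\|^2$. Since $\sum_n w_n(\Delta_n-\Delta_{n+1})=\eps^2$, we get $\|\Xi f\|_\eps\le\eps\|f\|$. Now (i) follows from \eqref{eq:rep}.

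For (ii) put $\Omega=\Omega(\eps)$, $\xi'=(\xi_2,-\xi_1)$ and $f_k=w_k\,v_k\cdot\Omega^{-1}\xi'$. Then $\sum_kf_kv_k=\xi'$. As $w_k^2\le w_k$, the formula for the inverse of a $2\times2$ matrix gives
$$
\|f\|^2\le\langle\Omega^{-1}\xi',\xi'\rangle=\eps^{-2}\langle\Omega\xi,\xi\rangle .
$$
Let $h=\fr(\xi)+\Xi f$. Then $\Gamma h=\xi$, and $T^*h=f$ by \eqref{eq:TXi}, because $\langle f,\fp_0\rangle=\xi_2$. We have $f_k=0$ for $k<m$. Hence for $n\le m$
$$
(\Xi f)_n=\det(v_n,\xi')=-v_n\cdot\xi,
$$
that is, $h_n=0$. Therefore $\|h\|=\|h\|_\eps\le\|\fr(\xi)\|_\eps+\eps\|f\|\le2\|\fr(\xi)\|_\eps$.
\end{proof}

\begin{prop}\label{prop:K}
Let $0<\alpha<1$ and let $S$ be $T$ or one of the $T_t$. For $c\in\ell^2$ put
$$
\varphi(x)=\min_{\eta\in\Gamma(D(S))}\|c-\fr(\eta)\|^2_{\sqrt x},\quad 0<x\le\Delta_0 .
$$
Then $c\in D(|S|^\alpha)$ if and only if $c\in D(|T^*|^\alpha)$ and
\begin{equation}\label{eq:phi}
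\int_0^{\Delta_0}\varphi(x)x^{-\alpha-1}\,dx<\infty .
\end{equation}
Condition \eqref{eq:phi} is equivalent to $\int_0^{\Delta_0}x^{-\alpha}\,d\varphi(x)<\infty$.
\end{prop}

\begin{proof}
Let
$$
K_S(\eps,c)=\inf_{g\in D(S)}\big(\|c-g\|+\eps\|Sg\|\big),
$$
and define $K_{T^*}$ in the same way. By Lemma~\ref{lem:interp} the first assertion follows from the estimate
\begin{equation}\label{eq:K}
\max\big(K_{T^*},\sqrt{\varphi(\eps^2)}\big)\le K_S\le4K_{T^*}+3\sqrt{\varphi(\eps^2)},\quad 0<\eps\le\eps_0 .
\end{equation}
Clearly $K_{T^*}\le K_S$. For $g\in D(T^*)$ write $k(g)=\|c-g\|+\eps\|T^*g\|$. Lemma~\ref{lem:key}~(i) gives
$$
\|c-\fr(\Gamma g)\|_\eps\le k(g).
$$
Taking $g\in D(S)$ we obtain the left half of \eqref{eq:K}.

Next let $g\in D(T^*)$ and $\eta\in\Gamma(D(S))$, and put $\xi=\Gamma g-\eta$. Then
$$
\|\fr(\xi)\|_\eps\le k(g)+\|c-\fr(\eta)\|_\eps .
$$
With $h$ from Lemma~\ref{lem:key}~(ii) we have $g-h\in D(S)$. Hence
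$$
K_S\le k(g)+3\|\fr(\xi)\|_\eps\le4k(g)+3\|c-\fr(\eta)\|_\eps ,
$$
which proves the right half.

Finally, $\varphi$ is continuous and increasing with $\varphi(0+)=0$, so the last assertion follows from Tonelli's theorem.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:dom}.}
For $S=T$ the function $\varphi$ is affine on $[\Delta_{n+1},\Delta_n]$ and increases there by $|c_n|^2$. The mean value of $x^{-\alpha}$ over this interval lies between $\Delta_n^{-\alpha}$ and $\Delta_n^{-\alpha}/(1-\alpha)$. So the first assertion follows from Proposition~\ref{prop:K}.

Let $c\in D(T^*)$. By Lemma~\ref{lem:key}~(i), the estimate $\sum_{k\ge n}|c_k|^2=O(\Delta_n)$ holds for $c$ if and only if it holds for $\fr(\Gamma c)$. Since $\tr\Omega_n\to0$, \eqref{eq:low} shows that this happens only when $\Gamma c=0$. $\quad\square$

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}.}
We first express the integral in (iii) by the norms $\|\cdot\|_\eps$. For $y>0$ give $D(T^*)$ the inner product
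$$
(g,h)_y=\langle g,h\rangle+y^{-2}\langle T^*g,T^*h\rangle .
$$
Then $(h,\fp_{\pm iy})_y=\mp iy^{-1}[h,\fp_{\pm iy}]$. So $\fp_{iy}$ and $\fp_{-iy}$ are orthogonal to $D(T)$. They are also orthogonal to each other, and both have squared norm $2\|\fp_{iy}\|^2$. Consequently
$$
Q(y):=\min_{\Gamma h=\xi}(h,h)_y=\frac{|\Psi(iy)|^2+|\Psi(-iy)|^2}{2y^2\|\fp_{iy}\|^2}.
$$
Lemma~\ref{lem:key} with $\eps=1/y\le\eps_0$ gives
\begin{equation}\label{eq:Q}
\tfrac12\|\fr(\xi)\|_{1/y}^2\le Q(y)\le5\|\fr(\xi)\|_{1/y}^2 .
\end{equation}
Thus (iii) is equivalent to
\begin{equation}\label{eq:int}
\int_0^{\eps_0}\|\fr(\xi)\|_\eps^2\,\eps^{-2\alpha-1}\,d\eps<\infty .
\end{equation}

Since $c-\fr(\xi)\in D(T)$, condition (i) means that $\fr(\xi)\in D(|T|^\alpha)$. Let $\alpha<1$. We have $\fr(\xi)\in D(T^*)\subset D(|T^*|^\alpha)$. Hence (i) is equivalent to (ii) by Theorem~\ref{thm:dom}, and to \eqref{eq:int} by Proposition~\ref{prop:K}.

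Let $\alpha=1$. Then (i) means $\xi=0$, in which case (ii) and (iii) are trivial. If $\xi\ne0$, the integral \eqref{eq:int} diverges by \eqref{eq:low}. By the same inequality the sum in (ii) is at least $|\xi|^2/\tr\Omega_n$ for every $n$, so it is infinite. $\quad\square$

\begin{rem}
The proof applies to every $c\in D(T^*)$, with $\xi=\Gamma c$ and $\Psi(z)=[c,\fp_{\overline z}]$. In particular it covers infinite sums \eqref{eq:comb} that converge in the graph norm of $T^*$. The three equations of Theorem~\ref{thm:BS} appear as the vanishing of the determinants
\begin{gather*}
\det(\Gamma\fp_u,\Gamma\fp_v)=-D(u,v),\qquad \det(\Gamma\fq_u,\Gamma\fq_v)=-A(u,v),\\
\det(\Gamma\fp_u,\Gamma\fq_v)=-B(u,v),
\end{gather*}
cf. \cite[Corollary 5.2]{BS1}.
\end{rem}

From now on we write
$$
\omega_t(\eps)=\|\fr(\theta_t)\|_\eps^2=\langle\Omega(\eps)\theta_t,\theta_t\rangle .
$$
The Gram determinant of $\theta_t,\theta_{t'}$ with respect to $\Omega(\eps)$ is $\eps^2\delta(t,t')^2$, so
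\begin{equation}\label{eq:unc}
\omega_t(\eps)\,\omega_{t'}(\eps)\ge\eps^2\delta(t,t')^2 .
\end{equation}

\noindent{\it Proof of Theorem~\ref{thm:tri}.}
The vectors $\xi$ satisfying Theorem~\ref{thm:main}~(ii) form a subspace of $\C^2$ which is invariant under conjugation. It is therefore $\{0\}$, $\C\theta_t$ for some $t$, or $\C^2$, and these are the three cases. By \eqref{eq:unc} we have $\omega_0(\eps)+\omega_\infty(\eps)\ge2\eps$. So for $\alpha\ge1/2$ the integral \eqref{eq:int} cannot converge for both $\theta_0$ and $\theta_\infty$, which excludes (c). The existence statements are proved in Section 5. $\quad\square$

\section{Powers of the self-adjoint extensions}

We begin with the analogue of Theorem~\ref{thm:dom} for $T_t$. The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants which do not depend on the running variables.

\begin{thm}\label{thm:domt}
Let $0<\alpha<1$, $t\in\R^*$, $r=\fr(\theta_t)$ and $\omega_n=\sum_{k\ge n}r_k^2$. For $c\in\ell^2$ put $\la_n=\omega_{n+1}^{-1}\sum_{k>n}c_kr_k$. Then $c\in D(|T_t|^\alpha)$ if and only if $c\in D(|T^*|^\alpha)$ and
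$$
\sum_{n=0}^\infty\Big(\frac{\omega_{n+1}}{\omega_n}\Big)^{1-\alpha}|c_n-\la_nr_n|^2\,\Delta_n^{-\alpha}<\infty .
$$
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:K}, where now $\varphi(x)=\min_{\la\in\C}\|c-\la r\|_{\sqrt x}^2$. Fix $n$ and put
$$
a=\frac{r_n^2}{\omega_{n+1}},\qquad b=\frac{\Delta_n}{\Delta_{n+1}}-1=\langle\Omega_{n+1}^{-1}v_n,v_n\rangle .
$$
We have $a\le b$ by Cauchy--Schwarz, since $r_n=v_n\cdot\theta_t$ and $\omega_{n+1}=\langle\Omega_{n+1}\theta_t,\theta_t\rangle$. For $x=\Delta_{n+1}(1+bw)$, $0\le w\le1$, we find
\begin{align*}
\varphi(x)-\varphi(\Delta_{n+1})&=\min_\la\big(\omega_{n+1}|\la-\la_n|^2+w|c_n-\la r_n|^2\big)\\
&=\frac{w}{1+aw}\,|c_n-\la_nr_n|^2 .
\end{align*}
So $\varphi$ is an affine function of $\sigma=(1+a)w/(1+aw)\in[0,1]$. In this variable
$$
1+bw=\frac{1+a(1-\sigma)+b\sigma}{1+a(1-\sigma)},
$$
and therefore
$$
\sigma\,\frac{1+b}{1+a}\le1+bw\le\frac1{1-\sigma}\,\frac{1+b}{1+a}.
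$$
Integrating over $\sigma$ and using $1+a=\omega_n/\omega_{n+1}$ we obtain
\begin{equation}\label{eq:step}
\int_{\Delta_{n+1}}^{\Delta_n}x^{-\alpha}\,d\varphi(x)\asymp\big(\varphi(\Delta_n)-\varphi(\Delta_{n+1})\big)\Big(\frac{\omega_n}{\omega_{n+1}\Delta_n}\Big)^\alpha ,
\end{equation}
with constants $1/(1+\alpha)$ and $1/(1-\alpha)$. It remains to insert
$$
\varphi(\Delta_n)-\varphi(\Delta_{n+1})=\frac{\omega_{n+1}}{\omega_n}\,|c_n-\la_nr_n|^2
$$
and to sum over $n$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:sa}.}
Let $\theta_t^\perp$ be a real unit vector orthogonal to $\theta_t$, and let $c=\fr(\theta_t^\perp)$. Then $c\in D(T^*)\setminus D(T_t)$, so $t\in E_\alpha$ if and only if $c\notin D(|T_t|^\alpha)$. Since $\det\Omega(\eps)=\eps^2$, for this $c$ we have
\begin{equation}\label{eq:mono}
\varphi(\eps^2)=\min_\la\|\fr(\theta_t^\perp-\la\theta_t)\|_\eps^2=\frac{\eps^2}{\omega_t(\eps)} .
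\end{equation}
The equivalence of (i) and (iii) now follows from \eqref{eq:step}. From \eqref{eq:phi} we get the integral form
\begin{equation}\label{eq:I}
t\in E_\alpha\iff I_\alpha(t):=\int_0^{\eps_0}\frac{\eps^{1-2\alpha}}{\omega_t(\eps)}\,d\eps=\infty .
\end{equation}

Let $d\nu=(1+x^2)^{-\alpha}d\mu_t$. By the classical criterion \cite{Ak}, $\nu$ is indeterminate if and only if $P\mapsto P(i)$ is bounded on the polynomials in the norm of $L^2(\nu)$. Let $W=(I+T_t^2)^{-\alpha/2}$. For $P=\sum d_np_n$ with $d\in\mathcal F$ we have $d=P(T_t)e_0$, and so
$$
\|P\|_{L^2(\nu)}=\|Wd\|,\qquad P(i)=\langle d,\fp_{-i}\rangle .
$$
The operator $W$ is bounded and self-adjoint, and $\mathcal F$ is dense. Hence the functional is bounded if and only if $\fp_{-i}$ lies in the range of $W$, which is $D(|T_t|^\alpha)$. As $\fp_{-i}\in D(T^*)\setminus D(T_t)$, this means $t\notin E_\alpha$. $\quad\square$

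\begin{rem}\label{rem:high}
Larger exponents reduce to those already treated. If $c$ is given by \eqref{eq:comb}, then $J^kc$ is, modulo $\mathcal F$, the combination with coefficients $u_j^k\beta_j$, $u_j^k\gamma_j$. In particular $J^kc\in D(T^*)$ for all $k$.

For $0<\alpha\le1$ we have $c\in D(|T_t|^{k+\alpha})$ if and only if $J^jc\in D(T_t)$ for $0\le j<k$ and $J^kc\in D(|T_t|^\alpha)$.

For $T$ we use $|T|^2=T^*T$, and note that $J^jc\in D(T^*T)$ as soon as $J^jc\in D(T)$. So for $0<\alpha\le2$ we have $c\in D(|T|^{2k+\alpha})$ if and only if $J^{2j}c\in D(T)$ for $0\le j<k$ and $J^{2k}c\in D(|T|^{\min(\alpha,1)})$.
\end{rem}

\section{The exceptional sets}

In this section we prove Theorem~\ref{thm:class}. We start with the necessity of the conditions.

\begin{prop}\label{prop:half}
If $1/2\le\alpha<1$ and $E_\alpha\ne\R^*$, then $E_\alpha$ consists of exactly one point.
\end{prop}

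\begin{proof}
Fix $t\notin E_\alpha$ and write
$$
\theta=\theta_t,\qquad \omega=\omega_t(\eps),\qquad \rho=\eps^2/\omega,\qquad g=\langle\Omega(\eps)\theta,\theta^\perp\rangle/\omega .
$$
Every direction other than that of $\theta$ contains a vector $\theta^\perp-\la\theta$ with $\la\in\R$, and
\begin{equation}\label{eq:square}
\|\fr(\theta^\perp-\la\theta)\|_\eps^2=\omega(\la-g)^2+\rho=\omega\big((\la-g)^2+(\eps/\omega)^2\big).
\end{equation}
Except at the points $\eps=\sqrt{\Delta_n}$, the derivative $\Omega'$ exists and is positive semidefinite. With $\zeta=\theta^\perp-g\theta$ we have
$$
\omega'=\langle\Omega'\theta,\theta\rangle,\qquad \rho'=\langle\Omega'\zeta,\zeta\rangle,\qquad \omega g'=\langle\Omega'\theta,\zeta\rangle ,
$$
so $(\omega g')^2\le\omega'\rho'$. Moreover,
$$
2\eps=\omega'\rho+\omega\rho'\ge2\eps\sqrt{\omega'\rho'} .
$$
Hence $|g'|\le1/\omega$.

By \eqref{eq:I} and $\alpha\ge1/2$, the function $G(\eps)=\int_0^\eps ds/\omega_t(s)$ is finite. Thus $g$ has a limit $g_0$ at $0$, and $|g-g_0|\le G$. Also $\eps/\omega\le G$, because $\omega_t$ is increasing.

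If $\la\ne g_0$, then \eqref{eq:square} is comparable to $\omega$ as $\eps\to0$, so this direction is not exceptional. If $\la=g_0$, then \eqref{eq:square} is at most $2\omega G^2=2G^2/G'$. Since $\int_0G'G^{-2}\,d\eps=\infty$, this direction is exceptional.
\end{proof}

\begin{prop}\label{prop:nec}
If $0<\alpha<1/2$ and $L=(1-\alpha)/\alpha$, then $E_\alpha$ is an $L$-thin $G_\delta$ set.
\end{prop}

\begin{proof}
By Fatou's lemma $I_\alpha$ is lower semicontinuous, so $E_\alpha$ is a $G_\delta$ set. We may assume that it is not empty.

{\bf Step 1: a distance estimate.} For $\tau\ge1$ with $e^{-\tau}\le\eps_0$, call the pair $(t,\tau)$ \emph{marked} if
$$
\omega_t(e^{-\tau})\le\tau^2e^{-2(1-\alpha)\tau}.
$$
Call $\tau$ marked if this holds for some $t$. The set of marked $\tau$ is closed. The substitution $\eps=e^{-\tau}$ in \eqref{eq:I} shows that for $t\in E_\alpha$ the pair $(t,\tau)$ is marked for arbitrarily large $\tau$.

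Let $(t,\tau)$ and $(t',\tau')$ be marked, with $\tau\le\tau'$. The function \eqref{eq:mono} is increasing, so $\omega_{t'}(e^{-\tau})\le e^{2(\tau'-\tau)}\omega_{t'}(e^{-\tau'})$. Then \eqref{eq:unc} gives
$$
\delta(t,t')^2\le e^{2\tau'}\omega_t(e^{-\tau})\,\omega_{t'}(e^{-\tau'}),
$$
and therefore
\begin{equation}\label{eq:dist}
\delta(t,t')\le\tau'^2\exp\big(-\alpha(L\tau-\tau')\big).
\end{equation}

{\bf Step 2: a first covering.} Put $M=L^{2/3}$ and choose $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
\prod_{i=1}^\infty(1-\eta M^{-i/2})\ge L^{-1/3}.
\end{equation}
Let $\kappa=\frac{\alpha}{2}\min(L-M,\eta)$. Choose a marked $\tau_1$ so large that $L^2\tau^2\le e^{\kappa\sqrt\tau}$ for $\tau\ge\tau_1$. Let $\tau_{k+1}$ be the least marked number $\ge M\tau_k$, and choose $t_k$ so that $(t_k,\tau_k)$ is marked. Let $U_k$ be the arc with centre $t_k$ and radius $e^{-\kappa\tau_k}$.

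If $(t,\tau)$ is marked and $\tau\ge\tau_1$, then $\tau_k\le\tau<M\tau_k$ for some $k$, and $t\in U_k$ by \eqref{eq:dist}. So each $t\in E_\alpha$ lies in infinitely many $U_k$.

{\bf Step 3: merging arcs.} So far we only know that $\tau_k$ grows like $M^k$. To reach the rate $L$ we merge two consecutive arcs whenever $\tau_{k+1}$ falls noticeably short of $L\tau_k$. Put $k_0=1$. Given $k_j$, let $k_{j+1}$ be the least $k\ge k_j+2$ with
\begin{equation}\label{eq:merge}
L\tau_k-\tau_{k+1}\ge\eta\sqrt{\tau_{k_j}\tau_k}.
\end{equation}
If there is no such $k$, we put $k_{j+1}=\infty$ and stop. For finite $k=k_{j+1}$, \eqref{eq:dist} gives
$$
\delta(t_k,t_{k+1})\le L^2\tau_k^2\exp\big(-2\kappa\sqrt{\tau_{k_j}\tau_k}\big)\le e^{-\kappa\tau_{k_j}} .
$$
Hence $U_{k_{j+1}}\cup U_{k_{j+1}+1}$ is contained in an arc of radius $2e^{-\kappa\tau_{k_j}}$, which we call $V_{k_j}$.

Let $\mathcal K$ be the set of positive integers not of the form $k_j+1$. For those $k\in\mathcal K$ for which $V_k$ is not yet defined put $V_k=U_k$. Each $V_k$, $k\in\mathcal K$, has radius at most $2e^{-\kappa\tau_k}$. Each $U_k$ with $k\ge3$ has been assigned to an arc $V_{k'}$ containing it, and at most two are assigned to the same arc. So each $t\in E_\alpha$ lies in infinitely many $V_k$.

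Let $\sigma_1<\sigma_2<\cdots$ be the numbers $\tau_k$, $k\in\mathcal K$. It suffices to show that $\sigma_n\ge L^{n-1}\sigma_1$. Consider the steps of this sequence between $\tau_{k_j}$ and $\tau_{k_{j+1}}$. The first has ratio
$$
\tau_{k_j+2}/\tau_{k_j}\ge M^2=L\cdot L^{1/3}.
$$
For $k_j+2\le k<k_{j+1}$ the inequality \eqref{eq:merge} fails, so the other steps have ratios
$$
\tau_{k+1}/\tau_k\ge L-\eta\sqrt{\tau_{k_j}/\tau_k}\ge L\big(1-\eta M^{-(k-k_j)/2}\big).
$$
By \eqref{eq:eta}, the product of the first $i$ ratios in such a block is at least $L^i$, for every $i$. This proves the claim.
\end{proof}

We now prove the converse for $\alpha<1/2$.

\begin{prop}\label{prop:suf}
Let $0<\alpha<1/2$ and $L=(1-\alpha)/\alpha$. Every $L$-thin $G_\delta$ set $E$ is the set $E_\alpha$ of an indeterminate moment problem.
\end{prop}

\begin{proof}
Write $E=\bigcap_jG_j$ with open sets $\R^*=G_0\supset G_1\supset\cdots$, and put $R_n=\exp(-L^n/2)$. Take the sequence $(t_n)$ from the definition of thinness. After moving its points slightly we may assume that $\theta_{t_n}$ and $\theta_{t_{n+1}}$ are never orthogonal, and that each $t\in E$ satisfies $\delta(t,t_n)\le R_n$ for infinitely many $n$. Define
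$$
f_n(t)=\big(1+\delta(t,t_n)/R_n\big)^{-2\alpha},\quad n\ge1 .
$$
By the triangle inequality,
\begin{equation}\label{eq:slow}
\tfrac12f_m(t_n)\le f_m(t)\le2f_m(t_n)\quad\text{if } m<n \text{ and } \delta(t,t_n)\le R_{n-1}.
\end{equation}

{\bf Step 1: a series which diverges exactly on $E$.} Let $j(n)$ be the largest $j\le n$ for which $G_j$ contains the arc with centre $t_n$ and radius $R_{n-1}$. Define a set $\mathcal N$ of positive integers recursively by
$$
n\in\mathcal N\iff\sum_{m\in\mathcal N,\ m<n}f_m(t_n)<j(n),
$$
and put $H(t)=\sum_{n\in\mathcal N}f_n(t)$. We claim that $H(t)=\infty$ if and only if $t\in E$.

Let $t\in E$, and consider the infinitely many $n$ with $\delta(t,t_n)\le R_n$. Along these $j(n)\to\infty$ and $f_n(t)\ge1/2$. If infinitely many of them belong to $\mathcal N$, then $H(t)=\infty$. Otherwise \eqref{eq:slow} gives $H(t)\ge j(n)/2$ for all large such $n$, and again $H(t)=\infty$.

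Let $t\notin E$, say $t\notin G_j$. If $n\in\mathcal N$ and $\delta(t,t_n)\le R_{n-1}$, then $j(n)<j$, and \eqref{eq:slow} gives
$$
\sum_{m\in\mathcal N,\ m\le n}f_m(t)\le2j+1 .
$$
So all such $n$ together contribute at most $2j+1$ to $H(t)$. For the other $n\in\mathcal N$ we have $f_n(t)\le(R_n/R_{n-1})^{2\alpha}$, which is summable. This proves the claim.

{\bf Step 2: the Jacobi matrix.} Put $l_n=\exp(-L^n/(L-1))$. Because $L-1=(1-2\alpha)/\alpha$, we have
\begin{equation}\label{eq:l}
l_{n+1}/l_n=R_n^2<\tfrac12,\qquad l_n^{1-2\alpha}=R_n^{2\alpha}.
\end{equation}
We divide $(0,l_1]$ into intervals $[b,a]$ and give each a unit vector $\theta\in\R^2$. For $n\in\mathcal N$ we keep $[l_{n+1},l_n]$ as a \emph{long} interval, with $\theta=\theta_{t_n}$. For $n\notin\mathcal N$ we cut $[l_{n+1},l_n]$ into finitely many \emph{short} intervals with $a\le2b$. All short intervals get the same $\theta$, chosen not orthogonal to any $\theta_{t_n}$.

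Going through the intervals from right to left, we list for each the two vectors
$$
\sqrt{a-b}\;\theta,\qquad\sqrt{a-b}\;\theta^\perp .
$$
The resulting sequence is square summable, and consecutive vectors are linearly independent. By Lemma~\ref{lem:real} it is, up to signs, the sequence $(v_n)_{n\ge2}$ of an indeterminate moment problem. The two vectors of an interval contribute $(a-b)I$ to the matrices $\Omega_n$. Hence $\Omega(aI\text{-level})$ is scalar; precisely, $\Omega(a)=aI$ and $\Omega(b)=bI$ for each interval $[b,a]$.

{\bf Step 3: the integral $I_\alpha(t)$.} For $\eps$ in a short interval we have $\omega_t(\eps)\ge b\ge\eps/2$. As $\alpha<1/2$, the short intervals together contribute a finite amount to \eqref{eq:I}.

Consider a long interval $[b,a]=[l_{n+1},l_n]$, and write $R=R_n$, $d=\delta(t,t_n)$ and $\rho=R^2+d^2$. In the basis $\theta,\theta^\perp$, the matrix $\Omega(\eps)$ runs through
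$$
a\begin{pmatrix}u&0\\0&1\end{pmatrix},\ \ R^2\le u\le1,\qquad\text{and}\qquad
b\begin{pmatrix}1&0\\0&u\end{pmatrix},\ \ 1\le u\le R^{-2}.
$$
The contribution to $I_\alpha(t)$ is therefore $(X+Y)/2$, where
$$
X=a^{1-2\alpha}\int_{R^2}^1\frac{u^{-\alpha}\,du}{u(1-d^2)+d^2},\qquad
Y=b^{1-2\alpha}\int_1^{R^{-2}}\frac{u^{-\alpha}\,du}{1-d^2+ud^2}.
$$
The denominators are at least $(u+\rho)/3$ and $(1+u\rho)/3$ respectively. Extending both integrals to $(0,\infty)$ and using $b\le a\rho$, we get
$$
X\le C_\alpha a^{1-2\alpha}\rho^{-\alpha},\qquad
Y\le C_\alpha b^{1-2\alpha}\rho^{\alpha-1}\le C_\alpha a^{1-2\alpha}\rho^{-\alpha}.
$$
For a lower bound put $u_0=\max(R^2,d^2/2)\le1/2$. On $[u_0,2u_0]$ the denominator in $X$ is at most $4u_0$, so
$$
X\ge\tfrac14a^{1-2\alpha}(2u_0)^{-\alpha}\ge\tfrac18a^{1-2\alpha}\rho^{-\alpha}.
$$
By \eqref{eq:l} we conclude that $X+Y\asymp R^{2\alpha}\rho^{-\alpha}\asymp f_n(t)$, uniformly in $n$ and $t$. Hence $I_\alpha(t)=\infty$ if and only if $H(t)=\infty$, that is, $E_\alpha=E$.
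\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:class}.}
Part (i) follows from Propositions~\ref{prop:nec} and \ref{prop:suf}. The necessity in (ii) is Proposition~\ref{prop:half}. Example~\ref{ex:geo} below gives moment problems for which $E_\alpha$ is $\R^*$, and others for which it is a single point. If all vectors $v_n$ are rotated by the same angle, then by Lemma~\ref{lem:real} and \eqref{eq:I} we obtain a moment problem whose exceptional directions $\theta_t$ are rotated by that angle. So every single point occurs. $\quad\square$

\section{Examples}

\begin{ex}\label{ex:geo}
Let $0<\kappa<1$ and $\nu\ge0$, and put
$$
l_n=(n+1)^\nu2^{-(1-\kappa)n},\qquad l_n'=2^{-\kappa n}.
$$
Consider the Jacobi matrix with
$$
b_n=0,\qquad a_{2n}=(l_nl_n')^{-1/2},\qquad a_{2n+1}=(l_n'l_{n+1})^{-1/2}.
$$
The recurrence gives $v_{2n}=(-1)^n(\sqrt{l_n},0)$ and $v_{2n+1}=(-1)^n(0,\sqrt{l_n'})$, so the problem is indeterminate. For $\Delta_{2n+2}\le\eps^2\le\Delta_{2n}$ the matrix $\Omega(\eps)$ is diagonal with entries $\asymp l_n$ and $\asymp l_n'$. Both $\eps^2$ and $\Delta_{2n}-\Delta_{2n+2}$ are $\asymp l_nl_n'$. Theorem~\ref{thm:main} and \eqref{eq:I} now give
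\begin{align*}
\fp_0\in D(|T|^\alpha)&\iff\sum_n(n+1)^{\nu(1-\alpha)}2^{(\alpha+\kappa-1)n}<\infty,\\
\fq_0\in D(|T|^\alpha)\iff\infty\notin E_\alpha&\iff\sum_n(n+1)^{-\nu\alpha}2^{(\alpha-\kappa)n}<\infty .
\end{align*}
If $1/2\le\alpha<\kappa$, then $\infty\notin E_\alpha$, so $E_\alpha$ is a single point by Proposition~\ref{prop:half}. If $\kappa=1/2$ and $\nu=0$, then $\omega_t(\eps)\asymp\eps$ for all $t$, so $E_\alpha=\R^*$ for $\alpha\ge1/2$.
\end{ex}

\noindent{\it End of the proof of Theorem~\ref{thm:tri}.}
Take $\nu=0$ in Example~\ref{ex:geo}. Then (b) holds for $\kappa<\min(\alpha,1-\alpha)$, and (c) holds for $\kappa=1/2>\alpha$.

For (a), suppose that $\fr(\theta_t)\in D(|T|^\alpha)$ for some $t$. Proposition~\ref{prop:K} shows that $D(|T|^\alpha)\subset D(|T_{t'}|^\alpha)$, so no $t'\ne t$ belongs to $E_\alpha$. Thus (a) holds whenever $E_\alpha$ contains two points. By Theorem~\ref{thm:class} such moment problems exist for every $\alpha$. $\quad\square$

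\medskip
\noindent{\it Proof of Corollary~\ref{cor:open}.}
If $a(\mu_t)<1/2$, then $t\in E_\alpha$ for some rational $\alpha<1/2$, and each of these sets has Hausdorff dimension zero. In Example~\ref{ex:geo} we have $a(\mu_\infty)=\kappa$ by Theorem~\ref{thm:sa}, and the supremum is attained if and only if $\nu\kappa>1$. $\quad\square$

\begin{ex}
For $\sigma\in\R$ let
$$
\nu_\sigma=\sum_{n=1,3,5,\ldots}\frac{n^{\sigma+1}}{\sinh(n\pi)}\,\delta_{n^4},
$$
where $\delta_x$ is the unit mass at $x$. Up to a constant factor, $\nu_0$ is an N-extremal solution $\mu_t$ of the rescaled quartic problem of Berg and Valent \cite{BV}. In \cite[Section 4]{BS3} it is shown that $\nu_\sigma$ is indeterminate for $\sigma\ge0$ and determinate for $\sigma\le-4$, and the point of transition is left open. We show that \emph{$\nu_\sigma$ is indeterminate if and only if $\sigma>-2$}.

The computation is of the type used in Hamburger's description of N-extremal measures, cf. \cite{BoS}. Let $\Phi=B+tD$, or $\Phi=D$ if $t=\infty$. The zeros $x$ of $\Phi$ are simple and form $\supp(\mu_t)$. The corresponding vectors $\fp_x$ are an orthogonal basis of eigenvectors of $T_t$, and $\|\fp_x\|^{-2}=\mu_t(\{x\})$, see \cite[Section 2]{BS2}. For such $x$ the function $D(z,x)=B(z)D(x)-D(z)B(x)$ is a constant multiple of $\Phi(z)$, and its derivative at $z=x$ is $\|\fp_x\|^2$. Hence
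$$
\langle\fp_i,\fp_x\rangle=\frac{\Phi(i)\|\fp_x\|^2}{(i-x)\Phi'(x)} .
$$
Since $t\notin E_\alpha$ means $\fp_i\in D(|T_t|^\alpha)$, we get
\begin{equation}\label{eq:Ham}
t\notin E_\alpha\iff\sum_{\Phi(x)=0}\frac{(1+x^2)^{\alpha-1}}{\mu_t(\{x\})\Phi'(x)^2}<\infty .
\end{equation}

The function $\Phi$ is of minimal exponential type \cite[Theorem 2.4.3]{Ak}. In the present case Hadamard's theorem therefore shows that it is a constant multiple of
$$
\prod_{n\text{ odd}}(1-z/n^4)=\cos(\pi z^{1/4}/2)\cosh(\pi z^{1/4}/2).
$$
So $|\Phi'(n^4)|\asymp n^{-3}e^{n\pi/2}$, and the terms in \eqref{eq:Ham} are $\asymp n^{8\alpha-3}$. The series converges exactly for $\alpha<1/4$.

The measure $\nu_{-8\alpha}$ lies between two constant multiples of $(1+x^2)^{-\alpha}d\nu_0$, and a measure dominating an indeterminate one is indeterminate. The assertion now follows from Theorem~\ref{thm:sa}.

By the theorem of M. Riesz, an indeterminate measure $\mu$ is N-extremal if and only if $(1+x^2)^{-1}d\mu$ is determinate. So $\nu_\sigma$ is indeterminate and N-extremal exactly for $-2<\sigma\le6$, and then $a(\nu_\sigma)=(\sigma+2)/8$. This provides explicit measures on both sides of Theorem~\ref{thm:sa}~(ii) for every $\alpha$. In \cite{BS3} such measures were found only for $\alpha=1/2$.
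\end{ex}

\section{Appendix}

The first lemma is a standard fact from interpolation theory, cf. \cite[Chapter 1]{LM}.

\begin{lem}\label{lem:interp}
Let $S$ be closed and densely defined, $0<\alpha<1$ and $\eps_0>0$. Then $c\in D(|S|^\alpha)$ if and only if
$$
\int_0^{\eps_0}K_S(\eps,c)^2\,\eps^{-2\alpha-1}\,d\eps<\infty .
$$
\end{lem}

\begin{proof}
Let $\sigma_c$ be the spectral measure of $|S|$ for the vector $c$. We have $D(S)=D(|S|)$ and $\|Sg\|=\|\,|S|g\|$. So within a factor $2$ the number $K_S(\eps,c)^2$ equals
$$
\inf_{g\in D(S)}\big(\|c-g\|^2+\eps^2\|Sg\|^2\big)=\int_{[0,\infty)}\frac{\eps^2x^2}{1+\eps^2x^2}\,d\sigma_c(x).
$$
Integration against $\eps^{-2\alpha-1}d\eps$ over $(0,\infty)$ gives a positive multiple of $\int x^{2\alpha}d\sigma_c(x)$. The integral over $(\eps_0,\infty)$ is always finite.
\end{proof}

The next lemma is a form of Kac's correspondence between Jacobi matrices and canonical systems \cite{Kac}.

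\begin{lem}\label{lem:real}
Let $(\widetilde v_n)_{n\ge2}$ be a square summable sequence in $\R^2$ in which consecutive vectors are linearly independent. Then there is an indeterminate moment problem with $(p_n(0),q_n(0))=\pm\widetilde v_n$ for $n\ge2$.
\end{lem}

\begin{proof}
Put $v_0=(1,0)$, and choose $\widetilde v_1$ parallel neither to $v_0$ nor to $\widetilde v_2$. Choose $v_n=\pm\widetilde v_n$ successively so that $a_n:=1/\det(v_n,v_{n+1})>0$. For $n\ge1$ we have
$$
\det(v_n,\,a_nv_{n+1}+a_{n-1}v_{n-1})=0,
$$
so there is $b_n\in\R$ with $a_nv_{n+1}+b_nv_n+a_{n-1}v_{n-1}=0$. There is also $b_0\in\R$ with $a_0v_1+b_0v_0=(0,1)$. For the Jacobi matrix so defined, $v_n=(p_n(0),q_n(0))$. Its moment problem is indeterminate because $\fp_0,\fq_0\in\ell^2$.
\end{proof}

Finally we show that the number $(1-\alpha)/\alpha$ in Theorem~\ref{thm:class} cannot be replaced by any other.

\begin{prop}\label{prop:thin}
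If $1<L<L'$, there is a compact $L$-thin set which is not $L'$-thin.
\end{prop}

\begin{proof}
Let $\vartheta=\log L/\log L'$, and fix an integer $K$ with $\vartheta<1-1/K$. Start from an arc $U_{n_0}$ of radius $\exp(-L^{n_0})$. Inside each arc $U_n$ already constructed, place evenly spaced arcs $U_m$ of radii $\exp(-L^m)$, $K^n\le m<K^{n+1}$, called its children. If $n_0$ is large, the children of $U_n$ have mutual distances above $\exp(-2L^n)$, and there are more than $\vartheta K^{n+1}+1$ of them. No index is used twice. Hence the set $E$ of points lying in arcs of every generation is compact and $L$-thin.

Let $V_i$, $i\ge1$, be any arcs of radii $\exp(-L'^{\,i})$, and put $i(n)=\vartheta n+\log3/\log L'$. For $i>i(n)$ the diameter of $V_i$ is less than $\exp(-2L^n)$, so $V_i$ meets at most one child of $U_n$.

Suppose that $U_n$ misses all $V_i$ with $i(n_0)<i\le i(n)$, which is trivially true for $n=n_0$. There are at most $\vartheta K^{n+1}+1$ indices with $i(n)<i\le i(K^{n+1})$. So some child $U_m$ misses all $V_i$ with $i(n_0)<i\le i(m)$. By induction we find a point of $E$ which lies in only finitely many $V_i$.
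\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} N. I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{BS1} C. Berg and R. Szwarc, Indeterminate Jacobi operators, J. Operator Theory 93 (2025), 123--145. Theorem numbers refer to arXiv:2301.00586.

\bibitem{BS2} C. Berg and R. Szwarc, Indeterminate Jacobi operators II, arXiv:2510.04690.

\bibitem{BS3} C. Berg and R. Szwarc, Special N-extremal solutions to indeterminate moment problems, arXiv:2603.26302.

\bibitem{BV} C. Berg and G. Valent, The Nevanlinna parametrization for some indeterminate Stieltjes moment problems associated with birth and death processes, Methods Appl. Anal. 1 (1994), 169--209.

\bibitem{BoS} A. Borichev and M. Sodin, The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line, J. Anal. Math. 76 (1998), 219--264.

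\bibitem{Ch} G. Choquet, Sur les $G_\delta$ de capacit\'e nulle, Ann. Inst. Fourier 9 (1959), 103--109.

\bibitem{HKS} S. Hassi, M. Kaltenb\"ack and H. S. V. de Snoo, Triplets of Hilbert spaces and Friedrichs extensions associated with the subclass $\mathbf N_1$ of Nevanlinna functions, J. Operator Theory 37 (1997), 155--181.

\bibitem{HLS} S. Hassi, H. Langer and H. S. V. de Snoo, Selfadjoint extensions for a class of symmetric operators with defect numbers $(1,1)$, in: \emph{Topics in Operator Theory, Operator Algebras and Applications}, Bucharest, 1995.

\bibitem{JL} S. Jitomirskaya and Y. Last, Power-law subordinacy and singular spectra I. Half-line operators, Acta Math. 183 (1999), 171--189.

\bibitem{Kac} I. S. Kac, Inclusion of Hamburger's power moment problem in the spectral theory of canonical systems, Zap. Nauchn. Sem. POMI 262 (1999), 147--171.

\bibitem{LPW} M. Langer, R. Pruckner and H. Woracek, Estimates for the Weyl coefficient of a two-dimensional canonical system, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024).

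\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{Re} J. Reiffenstein, A quantitative formula for the imaginary part of a Weyl coefficient, J. Spectr. Theory 13 (2023).

\bibitem{Sch} K. Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem{Y} D. R. Yafaev, Selfadjoint Jacobi operators in the limit circle case, J. Operator Theory 89 (2023), 87--103.

\end{thebibliography}

\end{document}
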